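# ON THE SPIN–SPIN ORBITAL EFFECTS FOR COMPACT BODIES AT ALL POST-NEWTONIAN ORDERS

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the long-term conservative motion of two spinning compact bodies with arbitrary masses, eccentricity, spin directions and spin-induced multipoles. Its perturbative integrability was known through 2.5 post-Newtonian (PN) order. We prove it at every order: any local PN Hamiltonian differs from a Liouville integrable one by terms exponentially small in $(c/v)^{1/2}$. Under an explicit condition, always met by black holes, the orbital angular momentum keeps its magnitude within a band of 2PN width for exponentially long times. This magnitude can be corrected into a constant of motion through 5.5PN order for all masses. For generic multipoles this order is optimal, because at 6PN a resonance between the pericenter and the two spins appears at the mass ratio $0.156$. It is the first of an infinite sequence.

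## 1. Introduction

The spins of two orbiting bodies precess, and they also act back on the orbit. With the usual counting for compact objects, the spin–orbit coupling enters at 1.5PN order. The spin–spin coupling, which includes the spin-induced quadrupoles, enters at 2PN. The leading secular rates go back to Barker and O'Connell [1].

Iorio [2] considered the spin–spin force for aligned spins, an equatorial orbit and first order in the eccentricity. He reported long-period terms, with twice the argument of pericenter, in the rates of the eccentricity, the pericenter and the mean anomaly. These particular terms are absent (Section 3.2). The question of how spins change the shape of a general orbit over long times remains, and it is tied to integrability.

The dynamics is integrable at 1.5PN [3]. So are the orbit-averaged 2PN equations [4–6]. Without averaging, Tanay, Stein and Gálvez Ghersi [7] found five perturbatively commuting integrals for black holes at 2PN, and Colin, Tanay and Bernard [8] gave an analytical solution with approximate short-period terms. For a test body in a black hole field, by contrast, the known integrals at quadratic order in its spin require the black hole value of its quadrupole [9].

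The strongest result to date is due to Podrápský and Witzany [10]. They separate the Hamilton–Jacobi equation through 2.5PN for arbitrary quadrupoles and find no resonances. They leave open whether integrability is lost at a higher order, possibly already at 3PN.

Here we answer that question at all orders. We also find the first order at which resonances affect the conservation of the orbital angular momentum. The tools are classical: Deprit's chain of angular momenta [11], also used in [10], with its periodic flows [12]; Neishtadt's averaging [13]; Lochak's use of rational approximations [14]; and the Birkhoff–Gustavson normal form [15]. They apply because, once the mean anomaly is removed, only two frequencies remain, and their ratio at leading order depends on the masses alone.

Section 2 specifies the Hamiltonian. Section 3 derives the orbital effects, stated as Theorems 1–4. Section 4 considers actual binaries, and Section 5 concludes.

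## 2. The spin–spin Hamiltonian

Let $m_1\ge m_2>0$ and
$$M=m_1+m_2,\qquad X_a=m_a/M,\qquad \nu=X_1X_2,\qquad \Delta=X_1-X_2 .$$
We take the reduced mass, a length $\ell$ of the size of the orbit, and $(\ell^3/GM)^{1/2}$ as units. The small parameter is $\epsilon=(GM/c^2\ell)^{1/2}$. The brackets are $\{r^i,p_j\}=\delta^i_j$ and $\{S_a^i,S_b^j\}=\delta_{ab}\varepsilon_{ijk}S_a^k$. We write $\mathbf L=\mathbf r\times\mathbf p=L\hat l$ and $\mathbf J=\mathbf L+\mathbf S_1+\mathbf S_2$.

In the center-of-mass frame [1, 3, 7],
$$H=H_0+\epsilon^2H_2+\epsilon^4H_4,\qquad H_0=\frac{p^2}{2}-\frac1r=-\frac1{2\Lambda^2},\tag{1}$$
$$\begin{aligned}H_2={}&\frac{3\nu-1}{8}p^4-\frac{(3+\nu)p^2+\nu(\hat r\cdot\mathbf p)^2}{2r}+\frac1{2r^2}+\frac{\mathbf L\cdot(g_1\mathbf S_1+g_2\mathbf S_2)}{r^3}\\&+\frac1{2r^3}\sum_{a,b}W_{ab}\left[3(\hat r\cdot\mathbf S_a)(\hat r\cdot\mathbf S_b)-\mathbf S_a\cdot\mathbf S_b\right].\end{aligned}\tag{2}$$
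Here $\Lambda^2$ is the osculating semimajor axis, and
$$g_1=2\nu+\tfrac32X_2^2,\quad g_2=2\nu+\tfrac32X_1^2,\quad W_{11}=\kappa_1X_2^2,\quad W_{22}=\kappa_2X_1^2,\quad W_{12}=W_{21}=\nu .$$
The quadrupole constants $\kappa_a$ equal 1 for black holes. The $W_{12}$ term gives the Stern–Gerlach force of [2].

Let $\mathcal K$ be the set of orbits with $\Lambda$ in a fixed compact interval of positive numbers and eccentricity $e\le e_0$, where $0<e_0<1$. Circular orbits are included. The spin of a compact body is at most of order $Gm_a^2/c$, so we study the motion in
$$\mathcal D_\epsilon=\{(\mathbf r,\mathbf p)\in\mathcal K,\ |\mathbf S_a|\le\sigma\epsilon\},$$
with $\sigma$ fixed. A term of size $\epsilon^{2N}$ on $\mathcal D_\epsilon$ is of order $N$PN.

We call *scalar* an analytic function invariant under rotations and under the parity $(\mathbf r,\mathbf p,\mathbf S_a)\to(-\mathbf r,-\mathbf p,\mathbf S_a)$. All the higher orders are collected in $H_4$, and we make one assumption about it:

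> $H_4$ is a scalar, which may depend on $\epsilon$. It is bounded uniformly in $\epsilon$ on a fixed complex neighborhood of $\mathcal K\times\{\mathbf S_a=0\}$, and it has a limit there as $\epsilon\to0$.

Every local PN Hamiltonian truncated at a finite order has this form, whatever its spin-induced multipoles. The tail interaction that starts at 4PN is nonlocal in time [16]. It is covered only after it has been replaced by a local analytic Hamiltonian. Radiation reaction is excluded.

Below, $C$ denotes positive constants independent of $\epsilon$, and $\epsilon$ is always taken small enough. The symbol $O(S^m)$ denotes a function that vanishes to order $m$ in the spins, with bounds uniform in $\epsilon$ on a fixed complex neighborhood.

## 3. The orbital effects

### 3.1 The variables

Put $K=|\mathbf L+\mathbf S_1|$ and
$$I_1=K-L,\qquad I_2=J-K,\qquad\text{so that}\quad L=J-I_1-I_2 .\tag{3}$$
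The functions $\Lambda,L,K,J$ generate the following flows:

- $\Lambda$ advances the mean anomaly $\mathcal M$.
- $L$ turns $(\mathbf r,\mathbf p)$ about $\mathbf L$.
- $K$ turns $(\mathbf r,\mathbf p,\mathbf S_1)$ about $\mathbf L+\mathbf S_1$.
- $J$ turns the whole system about $\mathbf J$, and so acts trivially on scalars.

These flows commute, have period $2\pi$, and are analytic for small spins. With $Z_a=\hat l\cdot\mathbf S_a$, squaring $\mathbf L+\mathbf S_1$ and $\mathbf J$ gives
$$Z_1=I_1+\frac{I_1^2-S_1^2}{2L},\qquad Z_2=I_2+\frac{I_2^2-S_2^2-2\,\mathbf S_{1\perp}\cdot\mathbf S_{2\perp}}{2L}+O(S^3),\tag{4}$$
where $\perp$ denotes projection on the orbital plane.

Every rotation-invariant function $\psi$ splits into harmonics $\psi_k$, $k\in\mathbb Z^2$, with $\{\psi_k,I_a\}=ik_a\psi_k$. By Equation (3),
$$\{L,\psi_k\}=i(k_1+k_2)\psi_k .\tag{5}$$

We need coordinates that are regular at $e=0$ and for aligned spins. Let $\zeta=\sqrt{\Lambda-L}\,e^{i\mathcal M}$ be Poincaré's variable. Let $S_a^\pm=\mathbf S_a\cdot(\hat e_1\pm i\,\hat l\times\hat e_1)$, where $\hat e_1$ is the direction of the mean longitude. Both $\zeta$ and $\hat e_1$ are analytic at $e=0$.

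To first order in the spins, the flow of $I_a$ turns $\mathbf S_a$ about $\hat l$ and leaves the other spin fixed. Let $u_1$ be the $(1,0)$ harmonic of $S_1^+$, and $u_2$ the $(0,1)$ harmonic of $S_2^+$. Then $u_a=S_a^++O(S^2)$. Hence $(J,\zeta,\bar\zeta,I_a,u_a,\bar u_a)$ are analytic coordinates for small spins, modulo rotations. The flows of $\Lambda-L$, $I_1$ and $I_2$ rotate the phases of $\zeta$, $u_1$ and $u_2$ respectively.

Three properties of a scalar $\psi$ follow.

**(a)** $\psi_k=O(S^{|k|})$, where $|k|=|k_1|+|k_2|$. This is seen from the power series in $u_a,\bar u_a$.

**(b)** $\psi_k=0$ unless $k_1+k_2$ is even, because parity is the flow of $L$ through the angle $\pi$. In particular $\{L,\psi\}=O(S^2)$.

**(c)** If $\psi$ commutes with $\Lambda,I_1,I_2$, it is an analytic function of $\Lambda,J,I_a,S_a^2$. Indeed, it depends only on $J$, $I_a$, $|u_a|^2$ and $|\zeta|^2=\Lambda-J+I_1+I_2$. The relations $S_a^2=I_a^2+|u_a|^2+O(S^3)$ involve only these invariants and can be solved for the $|u_a|^2$.

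### 3.2 The average over the orbital period

We use a version of Neishtadt's averaging theorem [13] in two settings.

1. The functions are all scalars, the variables are $(\mathbf r,\mathbf p,\mathbf S_a)$ near $\mathcal K\times\{0\}$, and we set $\beta=1$.
2. The functions are the scalars that commute with $\Lambda$, the variables are $(\mathbf r,\mathbf p,\mathbf S_a/\epsilon)$ near $\mathcal D_\epsilon$, and we set $\beta=1/\epsilon$.

Norms are suprema on complex neighborhoods. We make these invariant by taking the union of their images under rotations, parity and the real flows above. These maps form a compact group with uniformly bounded derivatives, so Cauchy's estimates apply. On giving up a width $d$, the Hamiltonian vector field of $\chi$ is bounded by $C\beta|\chi|/d$.

**Lemma.** *Let $A$ be an integer combination of $\Lambda,I_1,I_2$. Suppose that $\{\psi,h\}=\Omega\{\psi,A\}$ for all functions $\psi$ of the class, with $|\Omega|\ge\Omega_0$. Suppose also that $\{\Omega,A\}=\{B,A\}=0$, $|B|\le b$ and $|R|\le b'\le b$. If $\gamma=\beta b/\Omega_0$ is small, a canonical transformation turns $h+B+R$ into $h+B_*+R_*$ on a smaller fixed neighborhood, with*
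$$\{B_*,A\}=0,\qquad |B_*-B-\bar R|\le C\gamma b',\qquad |R_*|\le Cb'e^{-1/(C\gamma)} .$$
*Here $\bar R$ is the mean of $R$ along the flow of $A$. The transformation is a product of time-one flows of functions $\chi_i$ of the class, with $\sum|\chi_i|\le Cb'/\Omega_0$. The constants do not depend on $A$.*

*Proof.* Let $\varphi^\theta$ be the flow of $A$, and put
$$\chi=\frac1{2\pi\Omega}\int_0^{2\pi}\theta\,(R-\bar R)\circ\varphi^\theta\,d\theta .$$
Then $\{\chi,h\}=R-\bar R$ and $|\chi|\le2\pi|R|/\Omega_0$. The time-one flow of $\chi$ turns $h+B+R$ into $h+(B+\bar R)+R'$, where
$$R'=\int_0^1\{B+tR+(1-t)\bar R,\chi\}\circ\Phi_\chi^t\,dt .\tag{6}$$
If a fixed width is given up, $|R'|\le C\gamma|R|$. Perform two such steps, or any larger fixed number.

Then perform $m$ further steps, each giving up a width proportional to $1/m$. During these, the original $B+\bar R$ is analytic with a fixed margin. The later additions to it and the current remainder total at most $C\gamma b'$, by induction. By Equation (6), each step multiplies the remainder by at most $C(m\gamma+m^2\gamma^2)$. This factor is below $1/2$ if $m$ is the integer part of a small multiple of $1/\gamma$. The same choice keeps the flows inside their domains. Summing the geometric series gives the estimates. ∎

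Apply the Lemma in the first setting, with $h=H_0$, $A=\Lambda$, $B=0$ and $\gamma=O(\epsilon^2)$. We obtain
$$H\circ\Phi_1=H_0+\epsilon^2F+R_1,\qquad F=F_2+\epsilon^2F_4,\qquad |R_1|\le Ce^{-1/(C\epsilon^2)},\tag{7}$$
with $\{F,\Lambda\}=0$. Here $F_2=\langle H_2\rangle$ is the Keplerian average. By Equation (6), $F_4$ is $\langle H_4\rangle$, plus terms built from $H_0$ and $H_2$, plus $O(\epsilon^2)$.

We use $\langle r^{-1}\rangle=\Lambda^{-2}$, $\langle r^{-2}\rangle=1/(\Lambda^3L)$ and $\langle \hat r^i\hat r^jr^{-3}\rangle=(\delta^{ij}-\hat l^i\hat l^j)/(2\Lambda^3L^3)$. They give the known expression
$$\Lambda^3F_2=\frac{15-\nu}{8\Lambda}-\frac3L+\frac{g_1Z_1+g_2Z_2}{L^2}+\frac1{4L^3}\sum_{a,b}W_{ab}(\mathbf S_a\cdot\mathbf S_b-3Z_aZ_b).\tag{8}$$

Since $\{F_2,L\}=0$, the eccentricity has no long-period term at order $c^{-2}$. For aligned spins, the $W_{12}$ term gives the constant pericenter rate $3\epsilon^2\nu S_1S_2/(\Lambda^3L^4)$, as in [1]. The harmonics reported in [2] come from the projection of the force on the orbital frame. In that configuration, the Cartesian force given there is purely radial.

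Now insert Equations (3) and (4) in Equation (8). Let $F_0(\Lambda,J)$ be the value at zero spin. Then
$$F_2=F_0-\frac{\alpha_1I_1+\alpha_2I_2}{\Lambda^3J^2}+O(S^2),\qquad \alpha_a=3-g_a=\frac{3+2X_a+X_a^2}{2}.\tag{9}$$
The two frequencies $\epsilon^2\alpha_a/(\Lambda^3J^2)$ are the differences between the Einstein pericenter rate and the geodetic precession rates of the spins. They satisfy
$$\alpha_1-\alpha_2=\tfrac32\Delta,\qquad \rho\equiv\alpha_1/\alpha_2\in[1,2).\tag{10}$$

Up to multiples of $S_1^2$ and $S_2^2$, the $k=0$ harmonic of the quadratic terms in Equation (9) is $Q/(\Lambda^3J^3)$, where
$$\begin{aligned}Q(I_1,I_2)={}&-3(I_1+I_2)^2+2(I_1+I_2)(g_1I_1+g_2I_2)+\tfrac12(g_1I_1^2+g_2I_2^2)\\&-\nu I_1I_2-\tfrac34(W_{11}I_1^2+W_{22}I_2^2).\end{aligned}\tag{11}$$

### 3.3 Integrability beyond all orders

By Dirichlet's theorem there are positive integers $n_1,n_2$ with
$$n_2\le\epsilon^{-1/2}+1,\qquad |n_2\rho-n_1|\le\epsilon^{1/2}.\tag{12}$$
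Put
$$A=n_1I_1+n_2I_2,\qquad \Omega=-\frac{\alpha_2}{n_2\Lambda^3J^2},\qquad h=F_0+\Omega A .\tag{13}$$
In the second setting, $\Lambda$ and $J$ commute with every function, so $\{\psi,h\}=\Omega\{\psi,A\}$.

By Equation (9), $F=h+B+R$, with
$$B=\Omega\,(n_2\rho-n_1)I_1=O(\epsilon^{3/2}/n_2),\qquad R=O(\epsilon^2).$$
Therefore
$$\gamma\le C\epsilon^{-1}n_2\left(\epsilon^{3/2}/n_2+\epsilon^2\right)\le C\epsilon^{1/2}.$$
The Lemma gives a transformation $\Phi_2$ that preserves $\Lambda$ and $\mathbf J$. After it, the Hamiltonian equals $H_0+\epsilon^2(h+B_*)$ up to $O(e^{-1/(C\sqrt\epsilon)})$.

This function commutes with the four commuting functions $\Lambda,A,J,J_z$. Fix nonzero spin magnitudes, so that the phase space has dimension ten. By analyticity there are two cases. If the function is independent of those four almost everywhere, we have five integrals. If it is everywhere dependent on them, it commutes with $I_1$ and $I_2$, and $\Lambda,I_1,I_2,J,J_z$ are five integrals. Transforming back, we obtain the following.

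**Theorem 1.** *There is an analytic Hamiltonian $H_*$, Liouville integrable for any fixed nonzero spin magnitudes, such that on $\mathcal D_\epsilon$*
$$|H-H_*|\le Ce^{-1/(C\sqrt\epsilon)} .$$
*The same bound holds for the first derivatives. The constants depend on $\mathcal K$, $\sigma$, $\kappa_a$ and the analytic bound on $H_4$, but not otherwise on the masses.*

If $\rho$ is rational, we may instead fix $n_1/n_2=\rho$. Then $\gamma=O(\epsilon)$. Each step of fixed width gains a factor $\epsilon$, and the final remainder is $O(e^{-1/(C\epsilon)})$.

### 3.4 The action variables, order by order

From now on the masses are fixed, and the constants may depend on them.

**Unequal masses.** Here $1<\rho<2$. Call $k\ne0$ *resonant* if $k\cdot\alpha=0$ and $k_1+k_2$ is even. Let $n_*$ be the least $|k|$ of a resonant vector, with $n_*=\infty$ for irrational $\rho$.

A resonant vector has the form $\pm(-j,j+2m)$, with $j,m\geq1$ and $2m/j=\rho-1<1$. Thus $j\ge2m+1$ and $|k|\ge6m+2$. It follows that
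$$n_*\ge8,\qquad\text{with equality only for }\rho=5/3 .\tag{14}$$

Fix a finite $n\le n_*$. Write the current secular Hamiltonian as $N+P$, where $N$ is its $k=0$ harmonic. By property (c),
$$\{\psi_k,N\}=iD_k\psi_k,\qquad D_k=\sum_ak_a\frac{\partial N}{\partial I_a}=-\frac{k\cdot\alpha}{\Lambda^3J^2}+O(S)+O(\epsilon^2)\tag{15}$$
for every scalar $\psi$ that commutes with $\Lambda$. If $k\cdot\alpha\neq0$, the generator $P_k/(iD_k)$ is analytic for small spins and removes $P_k$.

Suppose that $P=O(S^m)$ with $m\ge2$, and remove all harmonics with $0<|k|\le m$. The other harmonics are $O(S^{m+1})$ by property (a). The newly created terms are $O(S^{2m-1})$. So each step raises the degree by at least one. We use this in two stages.

First, treat $F_2$ alone. Its harmonics have $k_1+k_2=0$, so $k\cdot\alpha=\frac32k_1\Delta\ne0$. We obtain a transformation $\Phi_{\rm s}$, independent of $\epsilon$ and preserving $L$. It reduces $F_2$ to a function of the actions plus $O(S^{n+2})$.

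Second, treat the harmonics of $\epsilon^2F_4\circ\Phi_{\rm s}$ for $m=2,\dots,n-1$. By property (b) and the definition of $n_*$, none of them is resonant. The generators are $O(\epsilon^2S^2)$. They create only terms $O(\epsilon^4S^{2m-1})$ and $O(\epsilon^2S^{n+3})$.

Let $\Phi$ be the product of $\Phi_1$ and these two stages. Then
$$H\circ\Phi=H_0+\epsilon^2\left[N(\Lambda,J,I_a,S_a^2)+P\right]+R_1,\qquad P=O(S^{n+2})+O(\epsilon^2S^n),\tag{16}$$
where $R_1$ is still exponentially small. The first part of $P$ commutes with $L$. On $\mathcal D_\epsilon$ we have $\epsilon^2P=O(\epsilon^{n+4})$.

The generators that do not commute with $L$ have total size $O(\epsilon^2)$. Property (b) therefore gives
$$L\circ\Phi=L+O(\epsilon^2S^2).\tag{17}$$

**Equal masses.** Take $n_1=n_2=1$ in Equation (13), so that $A=J-L$. Let $B$ be the mean of $F-h$ along the flow of $A$, and let $R$ be the rest. Then $B=O(\epsilon^2)$, and $R=O(\epsilon^4)$ by property (b). The Lemma changes $L$ by $O(\epsilon^4)$, and the corrected $L$ varies at the rate $O(e^{-1/(C\epsilon)})$.

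Together with the remark after Theorem 1, this proves the following.

**Theorem 2.** *For any masses and any prescribed PN order, finitely many canonical transformations make $H$ integrable up to terms of higher order.*

- *If $\rho$ is irrational, $H$ becomes a function of the actions $\Lambda,J,I_1,I_2$ and the spin magnitudes.*
- *If $\rho=n_1/n_2$, it becomes a function that commutes with $\Lambda$ and $n_1I_1+n_2I_2$.*
- *For all unequal masses, it becomes a function of the actions and spin magnitudes through 5.5PN order.*

*For all masses there is a scalar $\hat L=L+O(\epsilon^4)$ with $\{\hat L,H\}=O(\epsilon^{12})$ on $\mathcal D_\epsilon$.*

When $H$ is a function of the actions, the conjugate angles advance uniformly. The motion is then quasi-periodic to the order considered.

### 3.5 The long-term behavior of the eccentricity

Define $\tau=Q(\alpha_2,-\alpha_1)$. On the line $\alpha_1I_1+\alpha_2I_2=0$ we have $g_1I_1+g_2I_2=3(I_1+I_2)$, so Equation (11) gives
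$$\tau=\tfrac{27}4\Delta^2+\nu(\alpha_1^2+\alpha_1\alpha_2+\alpha_2^2)-\tfrac34\left[(\kappa_1-1)X_2^2\alpha_2^2+(\kappa_2-1)X_1^2\alpha_1^2\right].\tag{18}$$
For two black holes, $\tau>0$ at every mass ratio.

Consider a solution that starts in $\mathcal D_\epsilon$. Conservation of $H$, $J$ and the spin magnitudes fixes $\Lambda$ and $L$ up to $O(\epsilon)$. The solution therefore stays where all our transformations are defined.

Suppose that $m_1\ne m_2$ and $\tau\ne0$. Work in the variables of Equation (16) with $n=8$, so that $P=O(\epsilon^{10})$. Apply the Lemma with Equations (12) and (13), taking $B=N-h$ and $R=P$. Again $\gamma=O(\sqrt\epsilon)$.

The generators now total $O(n_2\epsilon^{10})=O(\epsilon^{19/2})$. The vector field of $A/n_2$ is bounded in the scaled variables. Hence $A/n_2$ differs by $O(\epsilon^{19/2})$ from a function whose rate of change is exponentially small.

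For $|t|\le e^{1/(C\sqrt\epsilon)}$, with $C$ large enough, it follows that:

- $A/n_2$ varies by $O(\epsilon^{19/2})$;
- $\Lambda$ varies by an exponentially small amount;
- $N$ varies by $O(\epsilon^{10})$, by conservation of energy.

Let $\phi(I_1)$ be the restriction of $N$ to the initial values of $\Lambda$, $J$, $S_a^2$ and $A$. Then $\phi(I_1(t))$ varies by $O(\epsilon^{19/2})$. The transformations of Section 3.4 change the quadratic part (11) only by $O(\epsilon^2)$, so
$$\phi''=\frac{2Q(1,-n_1/n_2)}{\Lambda^3J^3}+O(\epsilon)=\frac{2\tau}{\alpha_2^2\Lambda^3J^3}+O(\sqrt\epsilon).$$

On an interval of length $d$, a function with $|\phi''|\ge1/C$ varies by at least $d^2/(8C)$. Since $I_1(t)$ is continuous, it sweeps an interval of length $O(\epsilon^{19/4})$. The same then holds for $I_2$ and for $L=J-I_1-I_2$. Returning to the original variables adds $O(\epsilon^4)$, by Equation (17). Equal masses were settled in Section 3.4.

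**Theorem 3.** *Suppose that $m_1=m_2$ or $\tau\ne0$. This includes all black hole binaries. Then every solution starting in $\mathcal D_\epsilon$ satisfies*
$$|L(t)-L(0)|\le C\epsilon^4\qquad\text{for}\qquad |t|\le e^{1/(C\sqrt\epsilon)} .$$
*The same bound holds for the variation of $1+2HL^2$, the squared eccentricity defined by the Newtonian relation.*

No initial conditions are excluded, not even resonant ones. The power $\epsilon^4$ is optimal, since for misaligned spins $L$ already oscillates by this much during one revolution [17].

### 3.6 The resonant mass ratios

We now show that the order $\epsilon^{12}$ in Theorem 2 cannot be improved in general. Let $\rho=1+2/j$, with $j\ge3$ an integer. By Equation (9), this means
$$X_1=\tfrac12\left(3j+4-\sqrt{9j^2+18j-8}\right).\tag{19}$$
The lowest resonant vectors are $\pm k$, with $k=(-j,j+2)$. We take $n=n_*=2j+2$.

In this subsection $e\neq0$, and we refer $S_a^\pm$ and $u_a$ to the direction of the pericenter. They then commute with $\Lambda$. The harmonic $k$ contains only one monomial of degree $n$. Hence, on $\mathcal D_\epsilon$,
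$$P_k=\epsilon^2\,\Gamma(\Lambda,J)\,\bar u_1^{\,j}u_2^{\,j+2}+o(\epsilon^{n+2}).\tag{20}$$
Here $\Gamma$ is the coefficient of that monomial in $F_4\circ\Phi_{\rm s}$, in the limit $\epsilon\to0$.

**The obstruction.** Call *correction of $L$* any function $L+\epsilon^2\psi$, with $\psi$ a scalar bounded uniformly in $\epsilon$ on a fixed complex neighborhood of $\mathcal K\times\{0\}$. By Equation (17), $\Phi$ maps corrections to corrections.

Take the bracket of a correction with the Hamiltonian (16), average over the mean anomaly, and extract the harmonic $k$. Up to exponentially small terms, the result is
$$\epsilon^2\left[\,2iP_k+i\epsilon^2D_k\langle\psi\rangle_k+\epsilon^2\{\langle\psi\rangle,P\}_k\,\right].$$
At resonance $D_k=O(\epsilon)$, and $\langle\psi\rangle_k=O(\epsilon^n)$ by property (a). The second term in the square brackets is thus $O(\epsilon^{n+3})$, and the third is $O(\epsilon^{n+4})$. Neither can cancel Equation (20). A correction with rate $o(\epsilon^{n+4})$ can therefore exist only if $\Gamma\equiv0$.

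**The hexadecapole.** The spin-induced hexadecapole of the lighter body enters $H_4$ at leading order [18] as $\lambda V$, where
$$V=r^{-5}S_2^4\,P_4(\hat r\cdot\mathbf S_2/S_2).$$
Here $P_4$ is the Legendre polynomial and $\lambda$ depends on the structure of the body. Thus $\Gamma=\Gamma_0+\lambda\Gamma_1$, where $\Gamma_1$ is the coefficient of the monomial in $\langle V\rangle\circ\Phi_{\rm s}$.

Let $f$ be the true anomaly and $f_S$ the azimuth of $\mathbf S_2$ from the pericenter. The average $\langle V\rangle$ is $\Lambda^{-3}L^{-7}$ times the mean over $f$ of $(1+e\cos f)^3S_2^4P_4$. The first factor contains $\frac32e^2\cos2f$. The second contains $\frac5{16}S_{2\perp}^2(S_2^2-7Z_2^2)\cos2(f-f_S)$. So the part of $\langle V\rangle$ with $k_1+k_2=2$ is
$$\frac{15\,e^2}{128\,\Lambda^3L^7}\,(S_2^2-7Z_2^2)\,(S_2^+)^2 .\tag{21}$$

To isolate the monomial, treat $u_a$ and $\bar u_a$ as independent. Restrict to the complex set
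$$I_1=I_2=u_1=\bar u_2=0$$
in the normal variables of $F_2$. We may continue $\Phi_{\rm s}$ formally to all degrees, since this does not affect degree $n$. On this set $S_a^2=0$, $L=J$ and $F_2=F_0$.

Since $\Phi_{\rm s}$ preserves $L$, the original $Z_a$ are power series in $w=\bar u_1u_2$. The original $S_a^+$ are $u_2$ times such series. Measure spins in units of $J$ and time in units of $\Lambda^3J^2$. Under the flow of $F_2$ we then have $u_2\propto e^{-i\alpha_2t}$ and $w\propto e^{3i\Delta t/2}$. The series can therefore be found from the equations of motion.

Take first $\kappa_1=\kappa_2=1$. The condition $J=L$ gives $\mathbf S_1\cdot\mathbf S_2=-(Z_1+Z_2)$. With Racine's combination [4] $\xi=X_2Z_1+X_1Z_2$, the condition $F_2=F_0$ becomes $\frac32\xi-\frac34\xi^2=0$. As $\xi$ has no constant term, $\xi=0$. We may write
$$Z_1=X_1z,\qquad Z_2=-X_2z,\qquad \mathbf S_1\cdot\mathbf S_2=-\Delta z .$$

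By Equation (8), the frame of the pericenter turns with angular velocity
$$\partial F_2/\partial\mathbf L=\left(3+\tfrac12\nu\Delta z\right)\hat l+g_1\mathbf S_{1\perp}+g_2\mathbf S_{2\perp}.$$
The spins turn with angular velocities $g_1\hat l+\frac\nu2\mathbf S_2$ and $g_2\hat l+\frac\nu2\mathbf S_1$. Subtract the rotation of the frame, and use the freedom to add a multiple of each spin to its own angular velocity. In the frame of the pericenter,
$$\begin{aligned}\dot{\mathbf S}_1&=\left[(-\alpha_1+\tfrac32\nu z)\,\hat l-\tfrac32X_1\mathbf S_{2\perp}\right]\times\mathbf S_1,\\ \dot{\mathbf S}_2&=\left[(-\alpha_2-\tfrac32\nu z)\,\hat l-\tfrac32X_2\mathbf S_{1\perp}\right]\times\mathbf S_2 .\end{aligned}\tag{22}$$

The components along $\hat l$ give $\dot z=\frac32\,\hat l\cdot(\mathbf S_1\times\mathbf S_2)$. We also have $S_{a\perp}^2=-Z_a^2$ and $\mathbf S_{1\perp}\cdot\mathbf S_{2\perp}=-\Delta z+\nu z^2$. Hence
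$$\dot z^2=-\tfrac94\Delta^2z^2\,(1-2\nu z/\Delta).$$
To lowest order $\mathbf S_{1\perp}\cdot\mathbf S_{2\perp}=w/2$, so $z=-w/(2\Delta)+\dots$.

Put $y=\nu z/(2\Delta)$, $x=-\nu w/(4\Delta^2)$ and $\vartheta=x\,d/dx$. Then $(\vartheta y)^2=y^2(1-4y)$ with $y=x+\dots$, whose unique solution is
$$y=\frac{x}{(1+x)^2}.\tag{23}$$

Next write $X_2S_1^+=X_1u_2Y_1(x)$ and $S_2^+=u_2Y_2(x)$, with $Y_1(0)=0$ and $Y_2(0)=1$. The transverse components of Equation (22) read
$$\vartheta Y_1=-Y_1+2y\,(Y_1+Y_2),\qquad \vartheta Y_2=-2y\,(Y_1+Y_2).$$
These determine the power series recursively. Substitution shows that
$$Y_1=\frac{x}{(1+x)^2},\qquad Y_2=\frac1{(1+x)^2}.\tag{24}$$

Thus $Z_2^2(S_2^+)^2=(2\Delta/X_1)^2u_2^2\,x^2(1+x)^{-8}$. The coefficient of $x^j$ in $x^2(1+x)^{-8}$ is $(-1)^j\binom{j+5}{7}$. Inserting this in Equation (21) and restoring $J$, we find
$$\Gamma_1=-\frac{105}{32}\binom{j+5}{7}\frac{\Delta^2}{X_1^2}\left(\frac{\nu}{4\Delta^2}\right)^{j}\frac{e^2}{\Lambda^3J^{2j+5}}\ne0,\qquad e^2=1-\frac{J^2}{\Lambda^2}.\tag{25}$$

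For general quadrupoles, $\Gamma_1$ is $e^2\Lambda^{-3}J^{-2j-5}$ times a polynomial in $\kappa_1,\kappa_2$. This holds because $F_2$ is linear in the $\kappa_a$, while the divisors $k\cdot\alpha$ do not contain them. By Equation (25), the polynomial does not vanish identically.

**Theorem 4.** *Let the masses satisfy Equation (19) for some $j\ge3$. Then $L$ has a correction with rate of change $O(\epsilon^{2j+6})$. Let $(\kappa_1,\kappa_2)$ lie outside the zero set of a certain polynomial, which is nonzero at $(1,1)$. Then, for all values of $\lambda$ with at most one exception, no correction has rate $o(\epsilon^{2j+6})$ on $\mathcal D_\epsilon$.*

This agrees with Theorems 1 and 2. At these mass ratios the system remains integrable at every order, but the conserved action is a correction of $(j+2)I_1+jI_2$.

**Table 1.** The first resonant mass ratios given by Equation (19).

| $j$ | $\rho$ | $m_2/m_1$ | Order of the obstruction |
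|---|---|---|---|
| 3 | 5/3 | 0.156 | 6PN |
| 4 | 3/2 | 0.268 | 7PN |
| 5 | 7/5 | 0.353 | 8PN |
| 6 | 4/3 | 0.420 | 9PN |

## 4. Do the effects matter for real binaries?

We have not evaluated the constants $C$, so this section gives only orders of magnitude.

### 4.1 A pulsar scenario

For PSR B1913+16, the masses $1.4411$ and $1.3873\,M_\odot$ and the orbital period $0.323$ days quoted in [2] give $\epsilon\simeq1.5\times10^{-3}$ and $\rho\simeq1.0135$. The scale of the band in Theorem 3 is $\epsilon^4\simeq5\times10^{-12}$. The argument leading to Equation (14) gives $n_*>4/(\rho-1)\approx300$, so the resonances play no role. The long-term spin–spin signal in such a system should be sought in the precession rates and not in the eccentricity.

The Sun–Mercury system of [2] lies outside our hypotheses, since the spin of the Sun exceeds the orbital angular momentum of the planet.

### 4.2 A coalescence scenario

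Radiation reaction changes an orbit in a time of order $\epsilon^{-5}$. The exponential times of Theorem 3 therefore describe the conservative dynamics only.

For inspiral models the relevant statement is Theorem 2. It supplies, at any conservative order, the integrals whose slow drift such models follow. Through 5.5PN, one of them can always be taken to be a corrected orbital angular momentum. The resonances of Table 1 are of too high an order to matter for present models.

## 5. Conclusions

The conservative motion of two spinning compact bodies is perturbatively integrable at every PN order, for all masses and spin-induced multipoles, and it is exponentially close to an exactly integrable motion. This extends the 2.5PN result of [10] and shows that integrability is not lost at 3PN or at any later finite order of a local Hamiltonian. Under the condition of Theorem 3, the spins change the eccentricity parameter $1+2HL^2$ by no more than their 2PN short-period effect, over exponentially long times. A corrected orbital angular momentum is conserved through 5.5PN for every mass ratio, and for generic bodies it fails at 6PN when $m_2/m_1\simeq0.156$.

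Three points remain open. The transformations are given by a recursion, and we have not written out their coefficients at 3PN and beyond. We have not computed $\Gamma_0$, so we do not know whether the Kerr hexadecapole is the exceptional value allowed by Theorem 4. Finally, the tail interaction in its nonlocal form needs a separate treatment.
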